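\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\toas}{\xrightarrow{\rm a.s.}}
\newcommand{\toip}{\xrightarrow{p}}
\newcommand{\tod}{\xrightarrow{\mathcal D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\lh}{\hat\ell_\nu}
\newcommand{\rn}{\rho_{\nu n}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A short proof of the limit theorems for\\ spiked sample correlation matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Principal components are often computed from standardized data, that is, from the sample correlation matrix. For a spiked model with dimension proportional to sample size, Morales-Jimenez, Johnstone, McKay and Yang found the almost sure limits and the Gaussian fluctuations of the leading eigenvalues and eigenvectors of this matrix. We give a short proof of their theorems under the original hypotheses. After a multiple of the identity is subtracted from the noise resolvent, standardization matters only through a sample correlation matrix of fixed dimension, to which the delta method applies. The eigenvalue and eigenvector limit laws are then the coordinates of one linear equation. From random matrix theory we assume only the Marchenko--Pastur law and the convergence of the largest eigenvalue for i.i.d.\ data.
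\end{abstract}

\section{Introduction}

When variables are recorded in different units, it is usual to divide each by its sample standard deviation before carrying out a principal component analysis. Inference then depends on the leading eigenvalues and eigenvectors of the sample correlation matrix. A standard setting for studying them in high dimensions is the spiked model of \citet{J01}, where all but finitely many population eigenvalues equal one.

For sample covariance matrices this model is well understood. A spike produces an outlying sample eigenvalue once it passes a threshold \citep{BBP05,BS06}, and a simple outlier and its eigenvector then have Gaussian fluctuations \citep{P07,BY08,JY18}.

For sample correlation matrices, first-order results on eigenvalues can be obtained by comparison with the covariance case \citep{Ji04,EK09,H22}. The fluctuations are different. They were determined by \citet{MJMY}, hereafter [MJMY], for an arbitrary signal vector with $4+\delta$ moments and independent white noise. Later, \citet{YZ24} allowed a general bulk spectrum, and \citet{ZY26} found the joint law of diverging spikes and linear spectral statistics. These two papers take the data to be a linear image of i.i.d.\ variables, which restricts the law of the signal.

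The proof in [MJMY] has many components. It develops a moment inequality and a martingale central limit theorem (CLT) for bilinear forms in self-normalized vectors. It centers these forms with a tightness result taken from the CLT for linear spectral statistics of correlation matrices \citep{GHPY17}. It then proves uniform tightness of a matrix-valued process, deduces preliminary $n^{-1/2}$ rates, and applies a second-order eigenvector perturbation bound. The almost sure limits of the eigenvalues are imported from \citet{BS06} and \citet{EK09}, and several lemmas from the companion notes of \citet{JY18}. Here we prove all three theorems of [MJMY] without using any of these results.

\medskip
\emph{Technical contributions:} Three observations shorten the proof.

First, the outliers are governed by an $m\times m$ matrix $YGY^T$, where $Y$ holds the $m$ normalized signal rows and $G$ is the resolvent of the noise. At the predicted location of the outlier belonging to a spike $\ell$, we write
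\begin{equation}\label{eq:split}
\ell\,YGY^T=YY^T+Y\Theta Y^T,\qquad \Theta=\ell G-I .
\end{equation}
The first term is the sample correlation matrix of the signal alone. The second is already of order $n^{-1/2}$, so the normalization of $Y$ can be ignored in it. Thus no limit theory for self-normalized forms is required.

Second, the trace and the diagonal of $\Theta$ are both controlled by one estimate, $\tr H\Theta=o_p(\sqrt n)$ for bounded test matrices $H$. This is much weaker than a CLT for spectral statistics, and it has a direct second-moment proof. The noise sample variances enter that proof only as weights tending to one.

Third, the eigenvector equation can be arranged so that both estimation errors appear linearly, with coefficients that converge almost surely. Solving it gives the rates and the limit laws at once.

The individual tools are not new. The reduction to fixed dimension is that of \citet{P07} and \citet{BY08}, also used in [MJMY]; see \citet{BGN11} as well. Its counting form is the Birman--Schwinger principle. The delta method for correlation matrices is classical, e.g.\ \citet{K79}, and [MJMY] expand the sample variances in the same way inside their martingale argument. Lemma~\ref{lem:trace} uses the leave-one-out identity of \citet{SB95} and the simplest case of fluctuation averaging, for which see \citet{EKY13}. Lemma~\ref{lem:clt} is a CLT of a known type; compare \citet{GT99}, \citet{KP01}, \citet{BY08} and the appendix by Baik and Silverstein to \citet{CDF09}. We prove it by the characteristic function method of \citet{S72} and \citet{T80}.

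\medskip
\textbf{Model M.}\
An observation consists of a signal $\xi\in\R^m$ and an independent noise vector $\eta\in\R^p$. The signal is centered, with nonsingular covariance matrix. The noise coordinates are i.i.d., centered and of variance one. All coordinates have a finite moment of order $4+\delta$, for some $\delta>0$. The correlation matrix $\Gamma=(\kappa_{ij})$ of $\xi$ has eigenvalues $\ell_1\ge\dots\ge\ell_m>0$ and orthonormal eigenvectors $P=[p_1,\dots,p_m]$.

The data matrix $X$ has $n$ independent observations as columns. Its signal block $X_1\in\R^{m\times n}$ and noise block $X_2\in\R^{p\times n}$ are, as usual for almost sure statements, initial parts of fixed infinite arrays. We keep $m$ fixed and let $n\to\infty$ with $\gamma_n=p/n\to\gamma\in(0,\infty)$.

\medskip
\textbf{Notation.}\
Let $S_D$ be the diagonal part of $S=n^{-1}XX^T$, and let $R=S_D^{-1/2}SS_D^{-1/2}$. Rescaling a variable does not change $R$, so we assume throughout that $\E\xi_i^2=1$; then $\Cov(\xi)=\Gamma$. For $\nu\le m$, let $\lh$ be the $\nu$th largest eigenvalue of $R$ and $\hat{\mathfrak p}_\nu$ a corresponding unit eigenvector. Its first $m$ coordinates form $\hat p_\nu$, with the sign chosen so that $p_\nu^T\hat p_\nu\ge0$. Put $a_\nu=\hat p_\nu/\|\hat p_\nu\|$, and let $\mathfrak p_\nu\in\R^{m+p}$ be $p_\nu$ padded with zeros.

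Set $b_\gamma=(1+\sqrt\gamma)^2$ and
\[
\rho(\ell,\gamma)=\ell+\frac{\gamma\ell}{\ell-1},\qquad
\dot\rho(\ell,\gamma)=1-\frac{\gamma}{(\ell-1)^2}.
\]
A spike is supercritical if $\ell_\nu>1+\sqrt\gamma$. We then abbreviate $\rho_\nu=\rho(\ell_\nu,\gamma)$, $\rn=\rho(\ell_\nu,\gamma_n)$ and $\dot\rho_\nu=\dot\rho(\ell_\nu,\gamma)$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, the $\nu$th largest eigenvalue is $\lambda_\nu(\cdot)$, the coordinate vectors of $\R^m$ are $e_k$, and $K$ denotes constants independent of $n$.

\medskip
\emph{Tensor notation:} With $\chi_{ij}=\xi_i\xi_j$ and $\psi_{ij}=\kappa_{ij}(\xi_i^2+\xi_j^2)/2$, define arrays $J$, $\kappa$, $\check\kappa$ by
\begin{align*}
J_{iji'j'}&=\kappa_{ii'}\kappa_{jj'}+\kappa_{ij'}\kappa_{ji'},\qquad
\kappa_{iji'j'}=\Cov(\chi_{ij},\chi_{i'j'})-J_{iji'j'},\\
\check\kappa_{iji'j'}&=\Cov(\psi_{ij},\psi_{i'j'})-\Cov(\psi_{ij},\chi_{i'j'})-\Cov(\chi_{ij},\psi_{i'j'}).
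\end{align*}
Thus $\kappa$ is the fourth cumulant tensor of $\xi$, and
\begin{equation}\label{eq:covchi}
\Cov(\chi_{ij}-\psi_{ij},\,\chi_{i'j'}-\psi_{i'j'})=(J+\kappa+\check\kappa)_{iji'j'}.
\end{equation}
For an array $A$, write $[\cP^{k\nu l\nu},A]=\sum_{i,j,i',j'}p_{k,i}\,p_{\nu,j}\,p_{l,i'}\,p_{\nu,j'}A_{iji'j'}$ and $\cP^\nu=\cP^{\nu\nu\nu\nu}$.

\section{Main results}

The three theorems below are due to [MJMY]. The first, proved in Section~\ref{sec:values}, describes a supercritical eigenvalue.

\begin{theorem}\label{thm:value}
In Model {\rm M}, let $\ell_\nu$ be simple and supercritical. Then
\[
(i)\quad \lh\toas\rho_\nu,\qquad\qquad
(ii)\quad \sqrt n\,(\lh-\rn)\tod N(0,\tilde\sigma_\nu^2),
\]
where $\tilde\sigma_\nu^2=2\dot\rho_\nu\ell_\nu^2+\dot\rho_\nu^2[\cP^\nu,\kappa]+\dot\rho_\nu^2[\cP^\nu,\check\kappa]$.
\end{theorem}

By \eqref{eq:covchi} and $\Gamma p_\nu=\ell_\nu p_\nu$, the variance can be regrouped as
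\[
\tilde\sigma_\nu^2=\dot\rho_\nu^2\,\Var\Big\{(p_\nu^T\xi)^2-\ell_\nu\sum_i p_{\nu,i}^2\xi_i^2\Big\}+2\ell_\nu^2\dot\rho_\nu(1-\dot\rho_\nu).
\]
These two terms come from the two terms of \eqref{eq:split}. The first is $\dot\rho_\nu^2$ times the variance in fixed dimension. The second is caused by the noise, and involves neither fourth moments nor standardization.

The next result, proved in Section~\ref{sec:vectors}, concerns the associated eigenvector.

\begin{theorem}\label{thm:vector}
In Model {\rm M}, let $\ell_\nu$ be simple and supercritical. Then
\[
(i)\quad \langle\hat{\mathfrak p}_\nu,\mathfrak p_\nu\rangle^2\toas\dot\rho_\nu\ell_\nu/\rho_\nu,\qquad\qquad
(ii)\quad \sqrt n\,(P^Ta_\nu-e_\nu)\tod N(0,\mathcal D_\nu\tilde\Sigma_\nu\mathcal D_\nu),
\]
where
\[
\mathcal D_\nu=\sum_{k\ne\nu}\frac{e_ke_k^T}{\ell_\nu-\ell_k},\qquad
\tilde\Sigma_{\nu,kl}=\dot\rho_\nu^{-1}\ell_k\ell_\nu\delta_{kl}+[\cP^{k\nu l\nu},\kappa]+[\cP^{k\nu l\nu},\check\kappa].
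\]
\end{theorem}

At or below the threshold there is no outlier, and the sample eigenvector becomes orthogonal to the signal; see Sections~\ref{sec:aslimit} and~\ref{sec:sub}.

\begin{theorem}\label{thm:sub}
In Model {\rm M}, let $1<\ell_\nu\le1+\sqrt\gamma$. Then
\[
(i)\quad \lh\toas b_\gamma,\qquad\qquad
(ii)\quad \langle\hat{\mathfrak p}_\nu,\mathfrak p_\nu\rangle^2\toas0 .
\]
\end{theorem}

\medskip
\textit{Outline.}\
Section~\ref{sec:prelim} states the classical facts that we assume and reduces the problem to dimension $m$. Section~\ref{sec:forms} gives the limit and the fluctuations of the reduced matrix, from which Sections~\ref{sec:values} and~\ref{sec:vectors} deduce the theorems. Two lemmas used in Section~\ref{sec:forms} are proved in Section~\ref{sec:lemmas}.

\section{Preliminaries}\label{sec:prelim}

Let $z_1,\dots,z_p\in\R^n$ be the rows of $X_2$, and put $d_k=\|z_k\|^2/n$.

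\medskip
\textbf{Classical facts.}\
We use two textbook results, which involve neither spikes nor correlation matrices.

\begin{itemize}
\item[(F1)] Almost surely, $\max_{k\le p}|d_k-1|\to0$, $\|n^{-1}X_2^TX_2\|\to b_\gamma$, and the empirical spectral distribution of $n^{-1}X_2^TX_2$ converges weakly to the companion Marchenko--Pastur law $\mathsf F_\gamma$. The support of $\mathsf F_\gamma$ has right endpoint $b_\gamma$. For $t>b_\gamma$, the transform $g(t)=\int(t-x)^{-1}\mathsf F_\gamma(dx)$ is the smaller root of $tg^2-(t+1-\gamma)g+1=0$. See \citet[Lemma B.25, Theorem 5.8 and Chapter 3]{BS10}.

\item[(F2)] Let $r\ge2$, and let $y\in\R^n$ have i.i.d.\ centered entries with $\E|y_1|^{2r}<\infty$. For every nonrandom $n\times n$ matrix $A$,
\[
\E\,|y^TAy-\E(y_1^2)\tr A|^r\le K\|A\|_F^r ,
\]
where $K$ depends only on $r$ and the law of $y_1$. See \citet[Lemma B.26]{BS10}.
\end{itemize}

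Fix $s\in(2,3]$ with $2s\le4+\delta$. Apply (F2) to sums and differences of rows of $X_1$. This shows that, for symmetric $A$ independent of $X_1$,
\begin{equation}\label{eq:moment}
\E\,\|X_1AX_1^T-(\tr A)\Gamma\|^r\le K\,\E\|A\|_F^r,\qquad r\in\{2,s\}.
\end{equation}

As $\ell$ runs over $(1+\sqrt\gamma,\infty)$, the number $\rho=\rho(\ell,\gamma)$ increases from $b_\gamma$ to $\infty$ and satisfies
\begin{equation}\label{eq:rho}
\rho+1-\gamma=\ell+\rho/\ell,\qquad \rho<\ell^2 .
\end{equation}
So at $t=\rho$ the quadratic in (F1) has roots $1/\ell<\ell/\rho$, and
\begin{equation}\label{eq:g}
g(\rho)=1/\ell,\qquad -g'(\rho)=1/\{\ell^2\dot\rho(\ell,\gamma)\}.
\end{equation}

\medskip
\textbf{The noise resolvent.}\
Let $\bar X$ be $X$ with each row scaled to unit length, so that $R=\bar X\bar X^T$. (A zero row is left as zero; almost surely there is none for large $n$.) The first $m$ rows of $\bar X$ form $Y=(nS_{D1})^{-1/2}X_1$, where $S_{D1}\toas I_m$ is the signal block of $S_D$. The other rows are $u_k=z_k/\|z_k\|$. Hence
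\[
\bar X^T\bar X=C+Y^TY,\qquad C=\sum_{k=1}^pu_ku_k^T ,
\]
and this matrix has the same nonzero eigenvalues as $R$. Since $u_ku_k^T=z_kz_k^T/(nd_k)$, (F1) gives $\|C-n^{-1}X_2^TX_2\|\toas0$. Thus $C$ also has limiting spectral distribution $\mathsf F_\gamma$ and limiting norm $b_\gamma$. In particular $\lambda_\nu(C)\toas b_\gamma$ for each fixed $\nu$.

In order to take expectations we truncate the resolvent. For $t>b_\gamma$, put
\[
f_t(x)=\frac1{\max\{t-x,\,(t-b_\gamma)/2\}},\qquad G(t)=f_t(C),\qquad M(t)=YG(t)Y^T .
\]
The function $f_t(x)$ is bounded and Lipschitz in $(t,x)$ when $t$ stays away from $b_\gamma$. Call $t$ \emph{regular} if $\|C\|\le(t+b_\gamma)/2$; in that case $G(t)=(tI-C)^{-1}$. If $t_n\toas t>b_\gamma$, then almost surely $t_n$ is regular for all large $n$.

\medskip
\textbf{Reduction to dimension $m$.}\
For regular $t$, the matrix $C+Y^TY-tI$ is congruent to $G(t)^{1/2}Y^TYG(t)^{1/2}-I$. Moreover, $G(t)^{1/2}Y^TYG(t)^{1/2}$ has the same nonzero eigenvalues as $M(t)$. By Sylvester's law of inertia,
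\begin{equation}\label{eq:count}
\lh>t\quad\Longleftrightarrow\quad\lambda_\nu(M(t))>1 .
\end{equation}
Next, $w=\bar X^T\hat{\mathfrak p}_\nu$ satisfies $\bar Xw=\lh\hat{\mathfrak p}_\nu$ and $(C+Y^TY)w=\lh w$. Therefore
\begin{equation}\label{eq:w}
\|w\|^2=\lh,\qquad Yw=\lh\hat p_\nu,\qquad(\lh I-C)w=\lh Y^T\hat p_\nu .
\end{equation}
If $\lh$ is regular, then $w=\lh G(\lh)Y^T\hat p_\nu$, and the first two identities become
\begin{equation}\label{eq:eig}
\lh\,\hat p_\nu^TYG(\lh)^2Y^T\hat p_\nu=1,\qquad M(\lh)\hat p_\nu=\hat p_\nu .
\end{equation}
In particular $\hat p_\nu\neq0$, so $a_\nu$ is well defined.

\section{Results on the reduced quadratic form}\label{sec:forms}

\subsection{First-order convergence}

\begin{lemma}\label{lem:lln}
Fix $t>b_\gamma$, and let $t_n,t_n'$ be random variables converging almost surely to $t$. Then
\[
M(t_n)\toas g(t)\Gamma,\qquad YG(t_n)G(t_n')Y^T\toas-g'(t)\Gamma .
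\]
\end{lemma}

\begin{proof}
Since $\|Y\|^2\le m$ and $f_t$ is Lipschitz in $t$, we may take $t_n=t_n'=t$. Let $A$ be $G(t)$ or $G(t)^2$. By \eqref{eq:moment}, the $s$th moment of $n^{-1}\|X_1AX_1^T-(\tr A)\Gamma\|$ is $O(n^{-s/2})$. This is summable, so the norm tends to zero almost surely. Finally $S_{D1}\toas I_m$, and $n^{-1}\tr A$ converges almost surely to $g(t)$ or $-g'(t)$ respectively.
\end{proof}

\subsection{Central limit theorem}

Let $\ell_\nu$ be supercritical, take $n$ large enough that $\rn>b_\gamma$, and define
\[
\Theta=\ell_\nu G(\rn)-I_n,\qquad W_n=\sqrt n\,\{\ell_\nu M(\rn)-\Gamma\}.
\]
Then $\Theta$ is independent of $X_1$ and $\|\Theta\|\le K$. We need one lemma about the noise and one about the signal. Their proofs are in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:trace}
If the $n\times n$ matrices $H=H_n$ are independent of $X_2$ and $\|H\|\le1$, then $\tr H\Theta=o_p(\sqrt n)$.
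\end{lemma}

\begin{lemma}\label{lem:clt}
Let $\zeta_1,\dots,\zeta_n$ be the columns of $X_1$. Let $A=A_n$ be symmetric $n\times n$ matrices with zero diagonal, independent of $X_1$, such that $\|A\|\le K$ and $n^{-1}\|A\|_F^2\toip\tau$ for a constant $\tau$. Fix a symmetric $m\times m$ matrix $B$ and a real function $h$ with $\E h(\xi)=0$ and $\E|h(\xi)|^s<\infty$. Then
\[
Z_n=\frac1{\sqrt n}\Big\{\sum_jh(\zeta_j)+\sum_{j,k}A_{jk}\,\zeta_j^TB\zeta_k\Big\}\tod N(0,v),\qquad v=\E h(\xi)^2+2\tau\tr(B\Gamma B\Gamma).
\]
\end{lemma}

\begin{proposition}\label{prop:W}
$W_n\tod W$, where $W$ is a centered symmetric Gaussian matrix with
\[
\Cov(W_{ij},W_{i'j'})=(\dot\rho_\nu^{-1}J+\kappa+\check\kappa)_{iji'j'} .
\]
\end{proposition}

\begin{proof}
Write $\Theta=\Delta+A$, where $\Delta$ is the diagonal part. Lemma~\ref{lem:trace} with $H=I$ gives $\tr\Delta=o_p(\sqrt n)$. Now let $H$ be diagonal with independent uniform signs. By the same lemma, $\omega_n=n^{-1/2}\sum_jH_{jj}\Delta_{jj}\toip0$. Since $\E\omega_n^4\le3\,\E(n^{-1}\|\Delta\|_F^2)^2\le K$, it follows that $n^{-1}\E\|\Delta\|_F^2=\E\omega_n^2\to0$. Hence \eqref{eq:moment} gives
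\begin{equation}\label{eq:sizes}
X_1\Delta X_1^T=o_p(\sqrt n),\qquad X_1AX_1^T=O_p(\sqrt n),
\end{equation}
while \eqref{eq:g} gives
\[
n^{-1}\|A\|_F^2=n^{-1}\tr\Theta^2+o_p(1)\toip-\ell_\nu^2g'(\rho_\nu)-2\ell_\nu g(\rho_\nu)+1=\dot\rho_\nu^{-1}-1=:\tau .
\]
By \eqref{eq:split}, \eqref{eq:sizes} and $S_{D1}\toas I_m$,
\[
W_n=\sqrt n\,(YY^T-\Gamma)+n^{-1/2}X_1AX_1^T+o_p(1).
\]
The entries of $YY^T$ are $S_{ij}/\sqrt{S_{ii}S_{jj}}$ for $i,j\le m$, where $S_{ij}=\kappa_{ij}+O_p(n^{-1/2})$ and $\kappa_{ii}=1$. Taylor expansion yields
\[
(YY^T-\Gamma)_{ij}=S_{ij}-\kappa_{ij}(S_{ii}+S_{jj})/2+O_p(n^{-1}),
\]
and the main term is the sample mean of $\chi_{ij}-\psi_{ij}$. So for any symmetric $B$ we have $\tr BW_n=Z_n+o_p(1)$, with $h(\xi)=\sum_{i,j}B_{ij}(\chi_{ij}-\psi_{ij})$ in Lemma~\ref{lem:clt}. By \eqref{eq:covchi} and the identity $\sum B_{ij}B_{i'j'}J_{iji'j'}=2\tr(B\Gamma B\Gamma)$, the limiting variance is
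\[
\sum_{i,j,i',j'}B_{ij}B_{i'j'}\{(1+\tau)J+\kappa+\check\kappa\}_{iji'j'} .
\]
The Cram\'er--Wold device completes the proof.
\end{proof}

Contracting this covariance with eigenvectors of $\Gamma$ gives
\begin{equation}\label{eq:contract}
\Cov(p_k^TWp_\nu,\,p_l^TWp_\nu)=\dot\rho_\nu^{-1}\ell_k\ell_\nu\,\delta_{kl}(1+\delta_{k\nu})+[\cP^{k\nu l\nu},\kappa+\check\kappa].
\end{equation}

\section{Proofs of the eigenvalue results}\label{sec:values}

\subsection{Almost sure limits (Theorems \ref{thm:value}-$(i)$ and \ref{thm:sub}-$(i)$)}\label{sec:aslimit}

By Lemma~\ref{lem:lln}, almost surely $\lambda_\nu(M(t))\to\ell_\nu g(t)$ for every rational $t>b_\gamma$. By \eqref{eq:count}, eventually $\lh>t$ if $\ell_\nu g(t)>1$, and eventually $\lh\le t$ if $\ell_\nu g(t)<1$. By \eqref{eq:g}, the function $g$ decreases strictly from $1/(1+\sqrt\gamma)$ to $0$ on $(b_\gamma,\infty)$.

If $\ell_\nu$ is supercritical, then $\ell_\nu g(\rho_\nu)=1$, and so $\lh\toas\rho_\nu$. Otherwise $\ell_\nu g(t)<1$ for all $t>b_\gamma$, so $\limsup\lh\le b_\gamma$. The matching lower bound is $\lh\ge\lambda_\nu(C)\toas b_\gamma$. \qed

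\subsection{Eigenvalue fluctuations (Theorem \ref{thm:value}-$(ii)$)}

Lemma~\ref{lem:lln} gives $M(\lh)\toas\Gamma/\ell_\nu$. Since $M(\lh)a_\nu=a_\nu$ by \eqref{eq:eig}, we get $(\ell_\nu I-\Gamma)a_\nu\toas0$. As $\ell_\nu$ is simple and $p_\nu^Ta_\nu\ge0$,
\begin{equation}\label{eq:a}
a_\nu\toas p_\nu .
\end{equation}
Combine the resolvent identity $G(\lh)=G(\rn)-(\lh-\rn)G(\lh)G(\rn)$ with Lemma~\ref{lem:lln} and \eqref{eq:g}. This gives
\[
\ell_\nu M(\lh)=\Gamma+n^{-1/2}W_n-(\lh-\rn)\Big\{\frac{\Gamma}{\ell_\nu\dot\rho_\nu}+o_{\rm a.s.}(1)\Big\}.
\]
Apply both sides to $\sqrt n\,a_\nu$, and use \eqref{eq:a} and $W_n=O_p(1)$. We obtain the equation from which both limit laws follow:
\begin{equation}\label{eq:key}
\sqrt n\,(\ell_\nu I-\Gamma)a_\nu+\sqrt n\,(\lh-\rn)\{\dot\rho_\nu^{-1}p_\nu+o_{\rm a.s.}(1)\}=W_np_\nu+o_p(1).
\end{equation}
Multiplication by $p_\nu^T$ removes the first term exactly, and leaves
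\begin{equation}\label{eq:value}
\sqrt n\,(\lh-\rn)=\dot\rho_\nu\,p_\nu^TW_np_\nu+o_p(1).
\end{equation}
By Proposition~\ref{prop:W} and \eqref{eq:contract} with $k=l=\nu$, the right side converges in law to $N(0,\tilde\sigma_\nu^2)$. \qed

\section{Proofs of the eigenvector results}\label{sec:vectors}

\subsection{Limiting projection (Theorem \ref{thm:vector}-$(i)$)}

By \eqref{eq:eig}, Lemma~\ref{lem:lln}, \eqref{eq:a} and \eqref{eq:g},
\[
\|\hat p_\nu\|^{-2}=\lh\,a_\nu^TYG(\lh)^2Y^Ta_\nu\toas-\rho_\nu g'(\rho_\nu)\ell_\nu=\frac{\rho_\nu}{\ell_\nu\dot\rho_\nu}.
\]
Also $\langle\hat{\mathfrak p}_\nu,\mathfrak p_\nu\rangle=\|\hat p_\nu\|\,p_\nu^Ta_\nu$, and $p_\nu^Ta_\nu\toas1$. \qed

\subsection{Eigenvector fluctuations (Theorem \ref{thm:vector}-$(ii)$)}

Multiply \eqref{eq:key} by $p_k^T$ with $k\ne\nu$. Since $\sqrt n(\lh-\rn)=O_p(1)$ by \eqref{eq:value},
\[
\sqrt n\,(\ell_\nu-\ell_k)\,p_k^Ta_\nu=p_k^TW_np_\nu+o_p(1).
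\]
For the remaining coordinate, $0\le1-p_\nu^Ta_\nu\le1-(p_\nu^Ta_\nu)^2=\sum_{k\ne\nu}(p_k^Ta_\nu)^2=O_p(n^{-1})$. Thus
\[
\sqrt n\,(P^Ta_\nu-e_\nu)=\mathcal D_\nu P^TW_np_\nu+o_p(1).
\]
Now apply Proposition~\ref{prop:W} and \eqref{eq:contract} with $k,l\ne\nu$. \qed

\subsection{The subcritical case (Theorem \ref{thm:sub}-$(ii)$)}\label{sec:sub}

Fix $t>b_\gamma$. Once $t$ is regular, \eqref{eq:w} gives $\lh G(t)Y^T\hat p_\nu=w-(t-\lh)G(t)w$. Taking squared norms and dividing by $\|w\|^2=\lh$,
\[
\lh\,\hat p_\nu^TYG(t)^2Y^T\hat p_\nu\le\Big(1+\frac{|t-\lh|}{t-\|C\|}\Big)^2\toas4 ,
\]
because $\lh$ and $\|C\|$ both tend to $b_\gamma$. By Lemma~\ref{lem:lln}, almost surely
\[
\limsup_n\|\hat p_\nu\|^2\le\frac4{b_\gamma\,\ell_m\,|g'(t)|}.
\]
Let $t\downarrow b_\gamma$ along a sequence. Then $|g'(t)|\to\infty$ by \eqref{eq:g}, so $|\langle\hat{\mathfrak p}_\nu,\mathfrak p_\nu\rangle|\le\|\hat p_\nu\|\toas0$. \qed

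\section{Proofs of the noise and signal lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma \ref{lem:trace} (trace estimate)}

Write $\ell=\ell_\nu$, $t=\rn$, $G=G(t)$ and $G_k=f_t(C-u_ku_k^T)$. Note that $G_k$ does not depend on $z_k$, and that $g_n:=n^{-1}\tr G\toas1/\ell$. Let $A^\circ=A-(n^{-1}\tr A)I$ denote the traceless part of a matrix $A$, so that $\|A^\circ\|_F\le\|A\|_F$. Define
\[
\epsilon_k=\epsilon_k(H)=n^{-1}z_k^T(HG_k)^\circ z_k .
\]
This variable has mean zero given $H$ and the rows other than $z_k$. By (F2), $\E|\epsilon_k|^s\le Kn^{-s/2}$. We claim that
\begin{equation}\label{eq:eps}
\max_k|\epsilon_k|\toip0,\qquad\sum_k|\epsilon_k|=O_p(\sqrt n),\qquad\sum_k\epsilon_k=O_p(1).
\end{equation}
The first two statements follow from the moment bound, as $s>2$.

For the third, recall that $\|f(A)-f(A')\|_F\le\mathrm{Lip}(f)\|A-A'\|_F$ for symmetric $A,A'$. Indeed, if $Ax=\lambda x$ and $A'x'=\lambda'x'$, then $x^T\{f(A)-f(A')\}x'=\{f(\lambda)-f(\lambda')\}x^Tx'$ and $x^T(A-A')x'=(\lambda-\lambda')x^Tx'$; now sum the squares over orthonormal eigenbases. Hence $G_{12}=f_t(C-u_1u_1^T-u_2u_2^T)$ satisfies $\|G_k-G_{12}\|_F\le K$ for $k=1,2$. Let $\epsilon_k'$ be $\epsilon_k$ with $G_k$ replaced by $G_{12}$. By (F2), $\E(\epsilon_k-\epsilon_k')^2\le Kn^{-2}$. Since $\epsilon_1'$ does not involve $z_2$, integrating over $z_2$ gives $\E\epsilon_1'\epsilon_2=\E\epsilon_1'\epsilon_2'=0$. Likewise $\E\epsilon_1\epsilon_2'=0$. Therefore
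\[
\E\epsilon_1\epsilon_2=\E(\epsilon_1-\epsilon_1')(\epsilon_2-\epsilon_2')=O(n^{-2}).
\]
The rows are exchangeable, so $\E(\sum_k\epsilon_k)^2=p\,\E\epsilon_1^2+p(p-1)\E\epsilon_1\epsilon_2=O(1)$. This proves \eqref{eq:eps}.

We may now work on the event that $t$ is regular and all $d_k>0$, whose probability tends to one. There $G$ and all the $G_k$ are true resolvents, and $G-G_k=G_ku_ku_k^TG$. This has two consequences. First, $|\tr H(G-G_k)|\le K$, so that, uniformly in $k$,
\begin{equation}\label{eq:q}
u_k^THG_ku_k=n^{-1}\tr HG+\epsilon_k/d_k+O(n^{-1}).
\end{equation}
Second,
\[
Gu_k=\beta_kG_ku_k,\qquad\text{where}\quad\beta_k=1+u_k^TGu_k=(1-u_k^TG_ku_k)^{-1}.
\]
By \eqref{eq:eps} and \eqref{eq:q} for $H=I$, together with (F1), we have $\max_k|\beta_k/d_k-\ell/(\ell-1)|\toip0$. Hence, by \eqref{eq:eps} for general $H$,
\[
\sum_k\frac{\beta_k}{d_k}\,\epsilon_k=\frac\ell{\ell-1}\sum_k\epsilon_k+o_p(1)\sum_k|\epsilon_k|=o_p(\sqrt n).
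\]
Multiply the identity $tG-I=GC=\sum_k\beta_kG_ku_ku_k^T$ by $H$, take traces and insert \eqref{eq:q}. The result is
\[
\Big(t-n^{-1}\sum_k\beta_k\Big)\tr HG-\tr H=o_p(\sqrt n).
\]
Here $n^{-1}\sum_k\beta_k=\gamma_n+n^{-1}\tr GC=\gamma_n+tg_n-1$ exactly. By \eqref{eq:rho} with $\gamma_n$ in place of $\gamma$, the bracket equals $\ell+t/\ell-tg_n=\ell-(t/\ell)\,n^{-1}\tr\Theta$. Thus
\[
\tr H\Theta=\Big(\frac t\ell\cdot\frac{\tr HG}n\Big)\tr\Theta+o_p(\sqrt n).
\]
For $H=I$, the coefficient of $\tr\Theta$ on the right tends to $\rho_\nu/\ell^2$, which is less than one by \eqref{eq:rho}. So $\tr\Theta=o_p(\sqrt n)$. For general $H$ the coefficient is bounded, and the lemma follows. \qed

\subsection{Proof of Lemma \ref{lem:clt} (CLT)}

Put $L_j=B\sum_kA_{jk}\zeta_k$, which does not involve $\zeta_j$, and
\[
U_j=n^{-1/2}\{h(\zeta_j)+\zeta_j^TL_j\},\qquad V_j=n^{-1/2}\{h(\zeta_j)+2\zeta_j^TL_j\}.
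\]
Then $Z_n=\sum_jU_j$, and $Z_n-V_j$ does not involve $\zeta_j$. Given $A$, the vector $L_j$ is a sum of independent centered terms with $\sum_kA_{jk}^2\le\|A\|^2$. So $\E\|L_j\|^4\le K$, and $\E|U_j|^s+\E|V_j|^s\le Kn^{-s/2}$.

Let $\E_j$ denote integration over $\zeta_j$ alone. Then $\E_jU_j=0$. Set $v_j=\E_j(U_jV_j)$ and $c=\E\{h(\xi)\xi\}$, so that $nv_j=\E h(\xi)^2+3c^TL_j+2L_j^T\Gamma L_j$. With $1_n$ the vector of ones,
\[
\sum_jv_j=\E h(\xi)^2+3n^{-1}c^TBX_1A1_n+2n^{-1}\tr(B\Gamma B\,X_1A^2X_1^T).
\]
The middle term has second moment at most $Kn^{-2}\E\|A1_n\|^2=O(n^{-1})$. The last term tends to $2\tau\tr(B\Gamma B\Gamma)$ in mean, by \eqref{eq:moment} and bounded convergence of $n^{-1}\tr A^2$ to $\tau$. Hence $\E|\sum_jv_j-v|\to0$.

Since $2<s\le3$, we have $|e^{\ii x}-1-\ii x|\le2|x|^{s-1}$ and $|e^{\ii x}-1|\le2|x|^{s-2}$ for real $x$. By H\"older's and Jensen's inequalities, both $\E|U_j||V_j|^{s-1}$ and $\E|v_j||V_j|^{s-2}$ are $O(n^{-s/2})$. So, uniformly in $j$ and in $\theta$ on bounded sets,
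\begin{align*}
\E\,U_je^{\ii\theta Z_n}
&=\E\,U_j(1+\ii\theta V_j)e^{\ii\theta(Z_n-V_j)}+O(n^{-s/2})\\
&=\ii\theta\,\E\,v_je^{\ii\theta(Z_n-V_j)}+O(n^{-s/2})
=\ii\theta\,\E\,v_je^{\ii\theta Z_n}+O(n^{-s/2}).
\end{align*}
Summing over $j$ shows that $\varphi_n(\theta)=\E e^{\ii\theta Z_n}$ satisfies
\[
\varphi_n'(\theta)=\ii\,\E\,Z_ne^{\ii\theta Z_n}=-v\theta\,\varphi_n(\theta)+o(1)
\]
uniformly on bounded sets. Thus the derivative of $e^{v\theta^2/2}\varphi_n(\theta)$ tends to zero locally uniformly. Since $\varphi_n(0)=1$, we conclude that $\varphi_n(\theta)\to e^{-v\theta^2/2}$. \qed

\end{document}
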